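\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\def\bra#1{\langle #1 |}
\def\ket#1{|#1 \rangle}
\def\V{{\cal V}}
\def\W{{\cal W}}
\def\sS{{\sf S}}
\def\sT{{\sf T}}
\def\tv{{\rm tv}}

\begin{document}

\centerline{\Large\bf Boundary State and Ellwood Conjecture}
\vspace{1ex}
\centerline{\Large\bf from BRST Cohomology}
\vspace{5ex}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\bigskip
Kudrna, Maccaferri and Schnabl obtained the boundary state of an open string field theory solution under two assumptions: the Ellwood conjecture, and the existence of a suitable lift of the solution to an auxiliary BCFT. We remove both for regular solutions built from wedge states with $B$, $c$ and arbitrary matter insertions. We define a closed string state which is linear in the solution and needs no auxiliary theory. The equation of motion implies that it obeys the Virasoro gluing conditions and that its vacuum component gives the action. We then prove that whenever the open strings around the solution are isomorphic, in BRST cohomology, to those of some BCFT, this state is exactly the boundary state of that BCFT. Its on-shell part is the Ellwood conjecture, which we also prove in the presence of local $b$-ghost insertions. Finally, we show that lifts are not unique, by giving a solution for which the spectator lift yields the wrong boundary state.

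\tableofcontents

\section{Introduction}

A classical solution $\Psi$ of open string field theory \cite{Witten}, formulated on a boundary conformal field theory BCFT$_0$, is expected to describe another boundary condition BCFT$_*$ of the same bulk theory. To identify it one would like to compute its matter boundary state $\ket{B_*}$. The basic tool is the conjecture of Ellwood \cite{Ellwood},
\begin{equation}\label{ell}
2\pi i\,\Tr_\V[\Psi]=\langle V\ket{B_*}-\langle V\ket{B_0}.
\end{equation}
Here $V$ is a matter primary of weight $(1,1)$, and $\Tr_\V$ is the trace with $\V=c\bar cV$ inserted at the midpoint.

Kudrna, Maccaferri and Schnabl (KMS) \cite{KMS} extended this relation to the whole boundary state. They lift $\Psi$ to a solution $\tilde\Psi$ of a theory with an extra $c=0$ factor, and use that factor to dress a primary $V^\alpha$ of any weight into an on-shell operator $\tilde\V^\alpha$. The coefficients of the Ishibashi states are then
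\begin{equation}\label{kms}
n^\alpha_\Psi=2\pi i\,\Tr_{\tilde\V^\alpha}[\tilde\Psi-\tilde\Psi_\tv],
\end{equation}
where $\tilde\Psi_\tv$ is the tachyon vacuum. This formula assumes (\ref{ell}). It also assumes that a lift which depends on the extra factor only through Virasoro generators leaves the boundary condition of that factor unchanged.

The first assumption has been supported in two ways. Kiermaier, Okawa and Zwiebach \cite{KOZ} constructed a closed string state nonlinear in $\Psi$, and argued that it equals the boundary state up to BRST-exact terms, provided that a version of open-closed string field theory is background independent. Erler and Maccaferri \cite{EM1,EM2} constructed solutions $\Psi_\tv-\Sigma\Psi_\tv\bar\Sigma$, with $\bar\Sigma\Sigma=1$, for every BCFT$_*$, and for these (\ref{ell}) follows from cyclicity of the trace. To apply their argument to another solution, one must first bring it exactly to this form. As far as we know, (\ref{ell}) has not been derived from the mere fact that a solution has the open strings of BCFT$_*$, and it continues to be used as an input \cite{SSV,BEF}.

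In this paper we give such a derivation, on and off the mass shell. We work with regular solutions in the algebra of wedge states with $B$, $c$ and matter insertions, as specified in section~\ref{s-alg}. On this algebra we define a trace $\sT$ with values in matter closed string states, and set
\begin{equation}\label{def}
\ket{B_\Psi}\equiv\ket{B_0}-\sT(\Psi).
\end{equation}
The overlaps of this state with primaries are the numbers (\ref{kms}) for the geometric lift $K\to K+K^{\rm aux}$, but its definition uses no auxiliary theory and applies to descendants as well. For every regular solution we show that
\begin{equation}\label{intro-glue}
(L_n-\bar L_{-n})\ket{B_\Psi}=0,\qquad
S[\Psi]=\frac{\langle0\ket{B_0}-\langle0\ket{B_\Psi}}{2\pi^2},
\end{equation}
where $S$ is the action. The first property parallels the factorization found for the nonlinear state in section 7.2 of \cite{KOZ}. The second is an analogue of the relation of Baba and Ishibashi \cite{BI}, which needs a timelike free boson and a static solution. Ours needs neither.

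Now suppose that there are ghost number zero strings $U$ and $\bar U$, stretched between BCFT$_0$ and BCFT$_*$, with
\begin{equation}\label{equiv}
\begin{aligned}
QU+\Psi U&=0, &\qquad U\bar U&=1+Q_\Psi H,\\
Q\bar U-\bar U\Psi&=0, & \bar UU&=1+QH_*,
\end{aligned}
\end{equation}
for some $H$ and $H_*$, where $Q_\Psi=Q+[\Psi,\cdot\,]$. These conditions involve only open strings and only BRST cohomology. In particular $U$ need not be invertible. Our main result is that they imply
\begin{equation}\label{main}
\ket{B_\Psi}=\ket{B_*}.
\end{equation}
This proves both (\ref{ell}) and (\ref{kms}), with the geometric lift, for this class of solutions. Together with (\ref{intro-glue}), it also shows that a solution with the right open strings has the right tension.

The strategy comes from topological field theory, where the closed string state of a brane is the image of the identity under a boundary-bulk map which is cyclic on cohomology \cite{MS,Costello}. The new ingredient is an explicit map of this kind around a string field theory solution. It is linear in $\Psi$ and is defined for off-shell closed strings.

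The second assumption of KMS turns out to be false in general. We exhibit a solution describing two D-branes for which their spectator lift gives $2\cos(2\pi\sqrt{1-h_\alpha})$ times the coefficients of one brane, instead of twice those coefficients.

In section~\ref{s-trace} we construct the trace and derive (\ref{intro-glue}). Section~\ref{s-proof} contains the proof of (\ref{main}). We check the formula on marginal deformations in section~\ref{s-marg} and present the counterexample in section~\ref{s-lift}, before concluding. Appendix~\ref{a-b} extends the proof of (\ref{ell}) to wedge states with local $b$-ghost insertions.

\section{Boundary state from a closed string valued trace}\label{s-trace}

We first specify the algebra and define the trace. We then establish how it behaves under $Q$ and under cyclic permutations. All later results follow from these two identities. We set $\alpha'=1$, use the left-handed star product of \cite{ES}, and write $[\,,]$ for the graded commutator.

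\subsection{Wedge states with insertions}\label{s-alg}

We use the standard string fields $K$, $B$, $c$ and $\Omega^t=e^{-tK}$ \cite{Okawa,ErlerSplit}. A monomial is a product
\begin{equation}
\Omega^{t_0}O_1\Omega^{t_1}\cdots O_n\Omega^{t_n},
\end{equation}
where each $O_i$ is either $B$ or a boundary operator made of matter fields, $c$ and derivatives of $c$. Its width is $L=\sum t_i$. The position $y\in[0,L]$ of an insertion is its distance from the right edge, so that $\partial=[K,\cdot\,]$ acts as $d/dy$. The matter operators need not be primary. They may change the boundary condition, in which case string fields are matrices and traces act on the diagonal entries.

A string field is a superposition of monomials. The weights may be distributions in the $t_i$, so that $K=-\frac{d}{dt}\Omega^t|_{t=0}$ is included. We have $QB=K$ and $Qc=c\partial c$, and on matter operators $Q$ acts as the infinitesimal conformal transformation generated by $c$. Equations between string fields are understood to follow from
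\begin{equation}
\Omega^s\Omega^t=\Omega^{s+t},\qquad B^2=[B,\Omega^t]=0,\qquad [B,c]=1,\qquad [B,\hbox{matter}]=0,
\end{equation}
together with $\partial=[K,\cdot\,]$ and the operator products of colliding insertions. This is how analytic solutions are normally verified. It excludes re-expanding a strip as an infinite sum of strips of another width.

These relations are compatible with two derivations. The first, $w$, multiplies a monomial by its width, so that $wK=-1$. The second, $\eta$, is odd, with $\eta B=1$, and annihilates $\Omega^t$ and the local insertions. They commute, and by checking on the generators one finds
\begin{equation}\label{Qw}
[Q,w]=\eta,\qquad\hbox{hence}\qquad [Q,g(w)]=g'(w)\,\eta .
\end{equation}

We must also say which superpositions are allowed. We call a collection of string fields \emph{regular} if it lies in an associative algebra $\W$ which contains $B$, $c$, $\Omega^t$ and $A=B\int_0^1dt\,\Omega^t$, is closed under $Q$, $w$, $\eta$, and has the following properties.
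\begin{itemize}
\item[(R1)] The weights decay faster than any power at large width, and collisions of insertions are integrable. Thus, away from zero total width, disk correlators converge and can be integrated by parts in the $t_i$.
\item[(R2)] The usual power counting holds at small width. Each $X$ has a level $\nu(X)<\infty$ such that, for smooth $g$ of compact support in $(0,\infty)$, the disk correlators of $g(w/\delta)X$ are $O(\delta^{-\nu(X)})$ as $\delta\to0$. The level of a sum is at most the largest level of its terms, $\nu(\Omega)=-\infty$, $\nu(A)=0$, and
\begin{equation}
\nu(XY)\le\nu(X)+\nu(Y),\quad \nu(QX)\le\nu(X),\quad \nu(wX),\ \nu(\eta X)\le\nu(X)-1 .
\end{equation}
\end{itemize}
The number $\nu$ is the highest level in the dual ${\cal L}^-$ expansion of \cite{ErlerId}. A regular solution is required in addition to have $\nu(\Psi)<0$, which is the condition found there for its observables to be defined. Fields whose widths are bounded away from zero have $\nu=-\infty$. The simple tachyon vacuum \cite{ES} has $\nu=-1$. Identity-based solutions, and expressions containing $1/K$ or the sliver, are not regular.

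By (R2), correlators of $w^{-k}X$ exist when $\nu(X)<-k$. They are the limits as $\delta\to0$ of correlators with a smooth cutoff $\chi(w/\delta)$ which removes small widths.

\subsection{The trace}

Let $M$ be the product of the matter insertions on a strip of width $L$. It defines a matter closed string state $\ket M$ through
\begin{equation}
\langle V\ket M=\langle V(0)\,f_L\circ M\rangle_{\rm disk},\qquad f_L(y)=e^{2\pi iy/L},
\end{equation}
for every bulk operator $V$. With no insertions, $\ket M=\ket{B_0}$. These states obey two Ward identities. First, let $v(u)$ be a periodic vector field in the angle $u=y/L$. Its action on the insertions is implemented by an operator $\rho(v)$ on the closed string, whose Fourier modes are proportional to $L_n-\bar L_{-n}$. Second, if the insertions have scaling dimensions $h_i$, then
\begin{equation}\label{scale}
\Big(L\partial_L+\sum_i(y_i\partial_{y_i}+h_i)\Big)\ket M=0 .
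\end{equation}

Introduce a Grassmann odd periodic vector field $\gamma(u)$. To a monomial $X$ we assign $\Gamma(X)$ by the following rules.
\begin{enumerate}
\item Contract each $B$ with a $c$, in all possible ways and with the usual signs. For $B$ at $y_0$ and $c$ at $y$ the contraction is
\begin{equation}\label{saw}
s_{y_0}(y)=\frac yL-\theta(y-y_0),
\end{equation}
where $\theta=1$ if $c$ stands to the left of $B$, and $\theta=0$ otherwise.
\item Replace each remaining $c(y)$ by $L\gamma(y/L)$, and the matter insertions by $\ket M$.
\end{enumerate}
Derivatives of $c$ are treated by differentiating in $y$. The unit jump in (\ref{saw}) reproduces $[B,c]=1$, and the other relations are respected manifestly. The result is a polynomial in $\gamma$ with values in closed string states. Its degree is the ghost number of $X$, so it vanishes at negative ghost number.

On such polynomials we define two odd derivations,
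\begin{equation}
d\gamma=\gamma\gamma',\quad d\ket\chi=\rho(\gamma)\ket\chi,\qquad\qquad
\iota\gamma=1,\quad\iota\ket\chi=0 .
\end{equation}
Here $d$ is the Lie algebra differential of vector fields on the circle, and $\iota^2=0$. The anticommutator $[d,\iota]$ generates rigid rotations of the insertions and of the arguments of $\gamma$. Let $P$ be the average over these rotations. It commutes with $d$ and $\iota$, and $[d,\iota]P=0$. We define
\begin{equation}
\sS=P\,\Gamma,\qquad \sT=\iota\,\sS,\qquad \sT_k(X)=\sT(w^{-k}X).
\end{equation}
At ghost number one, $\sT(X)$ is an ordinary closed string state. Moving $B$ to the left edge, only two kinds of monomials occur, and
\begin{equation}\label{explicit}
\boxed{\ \sT\big(M\,c(y)\big)=L\,P\ket M,\qquad
\sT\big(B\,M\,c(y_1)c(y_2)\big)=(y_1-y_2)\,P\ket M .\ }
\end{equation}
On states, $P$ is the projector onto $L_0=\bar L_0$. Equations (\ref{def}) and (\ref{explicit}) are all that is needed to compute $\ket{B_\Psi}$.

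\subsection{Two identities}

\subsubsection{BRST invariance}

Every monomial can be written as $X'+BX''$, with no $B$ in $X'$ or $X''$. For a monomial $X$ without $B$, and an odd parameter $\lambda$, define $E(X)=E_0(X)+\lambda E_1(X)$ by replacing the matter insertions with $\ket M$ and substituting
\begin{equation}
c(y)\to L\gamma(y/L)+\lambda y .
\end{equation}
By (\ref{saw}), $\Gamma(X')=E_0(X')$ and $\Gamma(BX'')=L^{-1}E_1(X'')$. We claim that
\begin{equation}\label{EQ}
E(QX)=(d-\lambda L\partial_L)\,E(X),
\end{equation}
where $\partial_L$ is taken at fixed $y_i$. On a ghost insertion this is the identity
\begin{equation}
c\partial c\to L\gamma\gamma'+\lambda(y\gamma'-L\gamma)=(d-\lambda L\partial_L)(L\gamma+\lambda y).
\end{equation}
On the matter insertions, the $\gamma$ part of $c$ produces $\rho(\gamma)$. The $\lambda$ part produces $\lambda\sum_i(y_i\partial_{y_i}+h_i)$, which equals $-\lambda L\partial_L$ by (\ref{scale}). This proves (\ref{EQ}). Its two components are
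\begin{equation}
E_0(QX)=dE_0(X),\qquad E_1(QX)=-dE_1(X)-L\partial_LE_0(X).
\end{equation}
Multiplication by $K$ from the left acts as $-\partial_L$. Therefore
\begin{equation}
\Gamma\big(Q(BX'')\big)=-\partial_LE_0(X'')-L^{-1}E_1(QX'')=d\,\Gamma(BX''),
\end{equation}
and $\Gamma Q=d\Gamma$ on all monomials of positive width.

For a superposition we apply this to $\chi(w/\delta)X$. By (\ref{Qw}), commuting $Q$ through the cutoff leaves $\delta^{-1}\Gamma(\chi'(w/\delta)\eta X)$, which is $O(\delta^{-\nu(X)})$. Hence
\begin{equation}\label{chain}
\boxed{\ \sS(QX)=d\,\sS(X),\qquad \sT(QX)=-d\,\sT(X),\qquad\hbox{for }\nu(X)<0 .\ }
\end{equation}
The same argument applied to $w^{-1}X$ gives
\begin{equation}\label{dT1}
d\,\sT_1(X)=-\sT_1(QX)+\sT_2(\eta X),\qquad\hbox{for }\nu(X)<-1 .
\end{equation}

\subsubsection{Cyclic permutations}

Let $X$ and $Y$ be monomials of widths $a$ and $b$, with $L=a+b$. The products $XY$ and $(-1)^{XY}YX$ describe the same insertions on the circle, up to a rotation which is removed by $P$. They differ only in where the circle is cut open. In the coordinate of $XY$, the first product is cut at $y=0$ and the second at $y=b$.

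The contraction (\ref{saw}) is the function on the circle which has slope $1/L$, jumps by $-1$ at $B$, and vanishes at the cut. Moving the cut therefore adds to it the constant
\begin{equation}
-s_{y_0}(b)=\begin{cases}-b/L&\hbox{if $B$ belongs to $X$,}\\ +a/L&\hbox{if $B$ belongs to $Y$.}\end{cases}
\end{equation}
Contracting a $B$ with the constant function $1$ amounts to deleting it, as $\eta$ does, and acting with $L^{-1}\iota$. Since $\iota^2=0$, this can happen to at most one $B$. We obtain
\begin{equation}\label{seam}
\boxed{\ \sS([X,Y])=\sT_2\Big((\eta X)(wY)-(-1)^X(wX)(\eta Y)\Big).\ }
\end{equation}
A cutoff on the total width acts in the same way on both sides, so this holds for all $X,Y\in\W$ with $\nu(X)+\nu(Y)<0$. Acting with $\iota$ on the identity for monomials shows that $\sT$ and $\sT_k$ vanish on commutators whenever they are defined. Thus $\sT$ is a trace, while $\sS$ is not.

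We can eliminate $\eta$ from (\ref{seam}). The argument of $\sT_2$ equals $w((\eta X)Y)-\eta((wX)Y)$. We apply (\ref{dT1}) to the second term and use $QwX=wQX+\eta X$. The terms $\sT_1((\eta X)Y)$ cancel, leaving
\begin{equation}\label{master}
\sS([X,Y])=-\sT_1\Big((wQX)Y+(-1)^X(wX)QY\Big)-d\,\sT_1\big((wX)Y\big).
\end{equation}
Now let $X=\Psi$ be a regular solution. Then $wQ\Psi=-(w\Psi)\Psi-\Psi(w\Psi)$, and cyclicity of $\sT_1$ turns (\ref{master}) into
\begin{equation}\label{masterPsi}
\sS([\Psi,Y])=\sT_1\big((w\Psi)\,Q_\Psi Y\big)-d\,\sT_1\big((w\Psi)Y\big),\qquad \nu(\Psi)+\nu(Y)<0 .
\end{equation}

\subsection{Ellwood invariants and Ishibashi states}\label{s-ish}

To compare $\sT$ with the usual traces, recall how $B$ is removed from a correlator on the doubled cylinder. One integrates $z\,b(z)$ around the boundary of a fundamental domain. The two ends do not contribute, whether they carry the vacuum or $c\bar c$, because $b(z)$ decays exponentially there. The two sides combine into $LB$, and each $c(y)$ gives a residue $y$. This is rule 1 above.

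In $\Tr_\V$ a single $c$ then remains. With the normalization $\langle c\bar c(0)c(1)\rangle_{\rm disk}=-1$ of \cite{KMS}, it contributes $-L/2\pi i$. Hence
\begin{equation}\label{TrV}
2\pi i\,\Tr_\V[X]=-\langle V|\sT(X)\rangle .
\end{equation}
For the geometric lift, every auxiliary correlator is a one-point function at the center of the unit disk, and is normalized to one. So (\ref{TrV}) also holds with the lifted trace on the left and any spinless primary $V^\alpha$ on the right. For the tachyon vacuum $\Psi_\tv=(c+Q(Bc))\frac1{1+K}$, equations (\ref{explicit}) and (\ref{chain}) give
\begin{equation}
\sT(\Psi_\tv)=\int_0^\infty dt\,e^{-t}\,t\,\ket{B_0}=\ket{B_0}.
\end{equation}
It follows that $\langle V^\alpha\ket{B_\Psi}$ is the KMS coefficient (\ref{kms}) of the geometric lift.

The components along descendants need not be supplied by hand. For any regular solution,
\begin{equation}
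d\,\sT(\Psi)=-\sT(Q\Psi)=\tfrac12\,\sT([\Psi,\Psi])=0 .
\end{equation}
Since $\sT(\Psi)$ has degree zero, this says that $\rho(v)\sT(\Psi)=0$ for all $v$. Therefore
\begin{equation}
\boxed{\ (L_n-\bar L_{-n})\ket{B_\Psi}=0 .\ }
\end{equation}

\subsection{The action}

On a solution, the action $S=-\Tr[\frac12\Psi Q\Psi+\frac13\Psi^3]$ equals $\frac16\Tr[\Psi^3]$. We set $Y=\Psi$ in (\ref{masterPsi}). Since $Q_\Psi\Psi=\Psi^2$, and $\sT_1((w\Psi)\Psi^2)=\frac13\sT(\Psi^3)$ by cyclicity, we find
\begin{equation}
2\,\sS(\Psi^2)=\tfrac13\sT(\Psi^3)-d\,\sT_1\big((w\Psi)\Psi\big).
\end{equation}
Moreover $\sS(\Psi^2)=-d\,\sS(\Psi)$ by (\ref{chain}). Hence
\begin{equation}\label{cubic}
\tfrac16\sT(\Psi^3)=-d\xi,\qquad \xi=\sS(\Psi)-\tfrac12\sT_1\big((w\Psi)\Psi\big),\qquad \iota\xi=\sT(\Psi).
\end{equation}

Restrict $\gamma$ to $\gamma_0+\gamma_c\cos2\pi u+\gamma_s\sin2\pi u$. The ghost correlator on the cylinder is
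\begin{equation}
\langle c(y_1)c(y_2)c(y_3)\rangle=\frac{L^3}{\pi^3}\prod_{i<j}\sin\pi(u_i-u_j),
\end{equation}
while $\gamma(u_1)\gamma(u_2)\gamma(u_3)=-4\prod_{i<j}\sin\pi(u_i-u_j)\,\gamma_0\gamma_c\gamma_s$. So at ghost number three
\begin{equation}
\langle0|\sT(X)\rangle=-4\pi^3\,\Tr[X]\;\gamma_c\gamma_s .
\end{equation}
On the other hand, $\langle0\ket\xi$ is linear in $\gamma$ and rotation invariant, so it equals $\gamma_0\langle0|\sT(\Psi)\rangle$. For the restricted $\gamma$ we have $\bra0\rho(\gamma)=0$ and $d\gamma_0=2\pi\gamma_c\gamma_s$. Contracting (\ref{cubic}) with $\bra0$ therefore gives
\begin{equation}\label{action}
\boxed{\ S[\Psi]=\frac{\langle0|\sT(\Psi)\rangle}{2\pi^2}=\frac{\langle0\ket{B_0}-\langle0\ket{B_\Psi}}{2\pi^2}.\ }
\end{equation}
For the tachyon vacuum this is the known value $\langle0\ket{B_0}/2\pi^2$ \cite{ES}, which checks the sign and normalization in (\ref{seam}).

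\section{Proof of the Ellwood conjecture}\label{s-proof}

We first explain why (\ref{equiv}) is the natural meaning of the statement that $\Psi$ describes BCFT$_*$. We then attach a closed string state to every ghost number zero cohomology class, and deduce (\ref{main}).

\subsection{Solutions describing a BCFT}

Place the solution $\Psi$ next to the D-brane BCFT$_*$, so that there are four open string sectors. If the two branes are the same, the cohomology of this system must be that of two copies of BCFT$_*$, with the same star product. In particular it must contain the two off-diagonal Chan--Paton matrices at ghost number zero. Their representatives $U$ and $\bar U$ obey (\ref{equiv}). Conversely, given (\ref{equiv}), multiplication by $U$ and $\bar U$ identifies the cohomologies of all four sectors and preserves products. In the category of solutions introduced in \cite{EM0}, condition (\ref{equiv}) says that $\Psi$ is isomorphic to the perturbative vacuum of BCFT$_*$ modulo exact morphisms.

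We allow BCFT$_*$ to be empty, with $U=\bar U=0$. Then (\ref{equiv}) says that $Q_\Psi$ has a homotopy string field.

The solutions $\Psi_\tv-\Sigma\Psi_\tv\bar\Sigma$ provide further examples. Let the homotopy field $A_\tv$ of the tachyon vacuum obey $QA_\tv=1-F(K)^2$ and commute with $\Sigma$ and $\bar\Sigma$, as it does in \cite{EM1}. Then $Q_\Psi A_\tv=1-\Sigma F^2\bar\Sigma$, and (\ref{equiv}) holds with $U=\Sigma F$, $\bar U=F\bar\Sigma$ and $H=H_*=-A_\tv$.

It is worth noting that (\ref{ell}) cannot follow from (\ref{equiv}) by cyclicity and BRST invariance of $\Tr_\V$ alone. Differential forms on a circle, with the trace $\oint$, have both properties. There $\Psi=i\,d\theta$ obeys (\ref{equiv}) with $U=\bar U^{-1}=e^{-i\theta}$ and the same target as $\Psi=0$, and yet $\oint\Psi\ne0$. The extra input in string field theory is the identity (\ref{seam}).

\subsection{The boundary state of a cohomology class}

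Let $\Psi$ be a regular solution. For $\nu(X)<0$ define
\begin{equation}\label{tau}
\boxed{\ \tau_\Psi(X)=\sS(X)-\sT_1\big((w\Psi)X\big).\ }
\end{equation}
Adding (\ref{chain}) and (\ref{masterPsi}) gives
\begin{equation}\label{tauchain}
\tau_\Psi(Q_\Psi X)=d\,\tau_\Psi(X).
\end{equation}
At ghost number $-1$ we have $\tau_\Psi(X)=0$ for reasons of degree, so $\tau_\Psi$ vanishes on $Q_\Psi X$. At ghost number zero, (\ref{tauchain}) says that closed fields are mapped to states obeying the gluing conditions.

We would like to evaluate $\tau_\Psi$ on the identity, but its level is zero. We therefore use the representative
\begin{equation}
e=1-Q_\Psi A=\Omega-[\Psi,A],\qquad \nu(e)\le\nu(\Psi)<0 .
\end{equation}
For any $Q_\Psi$-closed $X\in\W$ of ghost number zero, set
\begin{equation}
\tau_\Psi[X]=\tau_\Psi(e^nX),
\end{equation}
with $n$ large enough that $e^nX$ has negative level. This is independent of $n$, because
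\begin{equation}
e^nX-e^{n+1}X=Q_\Psi(Ae^nX)
\end{equation}
and $Ae^nX$ has negative level. If $X=Q_\Psi Y$, then $e^nX=Q_\Psi(e^nY)$, and for large $n$ we get zero. So $\tau_\Psi[\,\cdot\,]$ is a linear map on the ghost number zero cohomology.

Let us compute it on the identity. We use (\ref{masterPsi}) with $Y=A$. Its last term vanishes because $(w\Psi)A$ has ghost number zero, so
\begin{equation}
\sS([\Psi,A])=\sT_1\big((w\Psi)(1-e)\big).
\end{equation}
Since $\sS(\Omega)=\ket{B_0}$, we obtain
\begin{equation}\label{tau1}
\begin{aligned}
\tau_\Psi[1]&=\ket{B_0}-\sT_1\big((w\Psi)(1-e)\big)-\sT_1\big((w\Psi)e\big)\\
&=\ket{B_0}-\sT(\Psi)=\ket{B_\Psi}.
\end{aligned}
\end{equation}

It remains to prove cyclicity. Let $\Psi_1$ and $\Psi_2$ be regular solutions, possibly on different reference branes. Let $U$ and $\bar U$ be closed ghost number zero strings between them,
\begin{equation}\label{closedU}
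QU=U\Psi_2-\Psi_1U,\qquad Q\bar U=\bar U\Psi_1-\Psi_2\bar U .
\end{equation}
Replacing $U$ by $e_1^nU$, where $e_1=1-Q_{\Psi_1}A$, changes $U$ by an exact term. It therefore does not change the classes of $U\bar U$ and $\bar UU$, and we may assume that $\nu(U)+\nu(\bar U)<0$. From (\ref{closedU}),
\begin{equation}
(wQU)\bar U+(wU)Q\bar U=U(w\Psi_2)\bar U-(w\Psi_1)U\bar U-[\Psi_1,(wU)\bar U].
\end{equation}
We insert this into (\ref{master}) with $X=U$ and $Y=\bar U$. The commutator drops out of $\sT_1$, and the last term of (\ref{master}) vanishes by degree. What is left is
\begin{equation}
\sS(U\bar U)-\sS(\bar UU)=\sT_1\big((w\Psi_1)U\bar U\big)-\sT_1\big((w\Psi_2)\bar UU\big),
\end{equation}
that is,
\begin{equation}\label{cyc}
\boxed{\ \tau_{\Psi_1}[U\bar U]=\tau_{\Psi_2}[\bar UU].\ }
\end{equation}

\subsection{The main result}

Suppose that $\Psi$, $U$, $\bar U$, $H$, $H_*$ are regular and obey (\ref{equiv}). We take $\Psi_1=\Psi$, and let $\Psi_2=0_*$ be the perturbative vacuum of BCFT$_*$. Equations (\ref{tau1}) and (\ref{cyc}) give
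\begin{equation}
\boxed{\ \ket{B_\Psi}=\tau_\Psi[1]=\tau_\Psi[U\bar U]=\tau_{0_*}[\bar UU]=\tau_{0_*}[1]=\ket{B_*}.\ }
\end{equation}
This is (\ref{main}). By (\ref{TrV}), its overlap with an on-shell primary is the Ellwood conjecture, and its overlap with a general primary is the KMS formula. By (\ref{action}), the action is $(g_0-g_*)/2\pi^2$, where $g=\langle0\ket B$.

The same argument has three further consequences for regular fields.
\begin{itemize}
\item The state $\ket{B_\Psi}$, and with it the action, is invariant under all gauge transformations in $\W$. They need not be connected to the identity.
\item Every solution with a homotopy string field has $\ket{B_\Psi}=0$, and so has the Ellwood invariants and the action of the tachyon vacuum. No gauge transformation to a known tachyon vacuum is required.
\item If the condition on $U\bar U$ in (\ref{equiv}) is dropped, then BCFT$_*$ is one constituent of a system of branes, and the class of $U\bar U$ is the projector onto it. In this case $\tau_\Psi[U\bar U]=\ket{B_*}$. Thus (\ref{tau}) gives the boundary states of the individual constituents, whereas (\ref{kms}) gives their sum.
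\end{itemize}

\section{Analytic solutions: Marginal deformations}\label{s-marg}

As a check of (\ref{explicit}), consider the Schnabl gauge solution \cite{marg1,marg2} for a marginal operator $\phi$ with regular self-products. Its Ellwood invariant was computed in \cite{Kishimoto}. The term of order $\mu^n$ in the deformation parameter is
\begin{equation}
(-1)^{n-1}\mu^n\int_0^1dt_1\cdots dt_{n-1}\;
\Omega^{1/2}\,cB\,\phi\,\Omega^{t_1}\phi\cdots\phi\,\Omega^{t_{n-1}}c\phi\,\Omega^{1/2}.
\end{equation}
The width is $L=1+\sum t_i$, and the two $c$'s are a distance $L-1$ apart. Writing $cB=1-Bc$, the ghost factor in (\ref{explicit}) is $L-(L-1)=1$.

Rescaling the circle to unit length gives a factor $L^{-n}$. This is exactly the Jacobian from the $t_i$ to the angular gaps $u_i=t_i/L$. The remaining gap is $u_0=1/L$, and the bounds $t_i\le1$ say that it is the largest one. Together with the rotation average, the integral therefore covers each unordered configuration of $n$ points on the circle once. Summing over $n$,
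\begin{equation}
\ket{B_\Psi}=\exp\Big(-\mu\oint\phi\Big)\ket{B_0},
\end{equation}
as expected. The components along descendants are obtained directly, together with those along primaries.

\section{Analytic solutions: A double brane with two lifts}\label{s-lift}

Besides the geometric lift, KMS use a spectator lift (section 2.1.1 of \cite{KMS}). It applies when the level expansion of $\Psi$ involves a free boson $Y$ only through Virasoro descendants of the identity. One keeps the coefficients of the solution and replaces $L^Y$ by $L^Y+L^{\rm aux}$. For the purpose of computing (\ref{kms}), this is equivalent to changing the boundary condition of $Y$ to Dirichlet and dressing $V^\alpha$ with $e^{2i\sqrt{1-h_\alpha}\,Y}$. KMS ask whether different lifts of one solution can have different observables, and expect that they cannot. We now show that they can.

Let BCFT$_0$ contain the time $X^0$ and a space direction $Y$, both noncompact and Neumann. Consider the weight zero boundary operators
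\begin{equation}
\sigma_\pm=e^{\frac i2(X^0\pm Y)},\qquad \bar\sigma_\pm=e^{-\frac i2(X^0\pm Y)} .
\end{equation}
As $s\to0$ they obey $\bar\sigma_\pm(s)\sigma_\pm(0)\to1$ and $\bar\sigma_\pm(s)\sigma_\mp(0)=O(s)$. The multibrane construction of \cite{EM1} therefore gives a solution $\Psi=\Psi_\tv+\Phi_++\Phi_-$, where $\Psi_\tv$ is the real form of the simple tachyon vacuum and
\begin{equation}
\Phi_\pm=-\frac1{\sqrt{1+K}}\,c(1+K)\,\sigma_\pm\frac B{1+K}\bar\sigma_\pm\,(1+K)c\,\frac1{\sqrt{1+K}} .
\end{equation}
The only other fact we need is equation (4.9) of \cite{EM1}: the quantity $2\pi i\Tr_\V[\Phi_\pm]$ is the disk one-point function for the boundary condition created by $\sigma_\pm$. Here both boundary conditions are the original brane with constant Wilson lines along noncompact directions, which have no effect. For a primary $V^\alpha$ not involving $Y$, the geometric lift thus gives the correct result
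\begin{equation}\label{two}
n^\alpha_\Psi=2\,n^\alpha_0,
\end{equation}
where $n_0^\alpha$ are the coefficients of the reference brane.

Apart from the wedge states, $Y$ enters $\Psi$ only through the bilocal operator
\begin{equation}
D(x,y)=e^{\frac i2Y}(x)\,e^{-\frac i2Y}(y)+e^{-\frac i2Y}(x)\,e^{\frac i2Y}(y).
\end{equation}
The operators $e^{\pm\frac i2Y}$ have weight $1/4$. At $c=1$ they obey the null vector equation $(L_{-1}^2-L_{-2})e^{\pm\frac i2Y}=0$, so their product contains only conformal families of weights $0$ and $1$. At zero momentum these are the families of $1$ and $\partial Y$. The second is odd under $Y\to-Y$, while $D$ is even. Hence $D$ lies entirely in the family of the identity, and $Y$ is a spectator direction in the sense of \cite{KMS}.

Let us then change the boundary condition to $Y=0$, keeping the coefficients of the solution. The operator $D$ is fixed by the Virasoro algebra. On the Dirichlet boundary it is given by the same expression, with $e^{\pm\frac i2Y}$ replaced by their T-duals. These are the operators of weight $1/4$ which change $Y=0$ to $Y=\pm\pi$. The resulting string field is therefore the solution of \cite{EM1} for two branes at $Y=\pm\pi$. On them the dressing operator has the one-point functions $e^{\pm2\pi i\sqrt{1-h_\alpha}}$, relative to its value at $Y=0$. The spectator lift thus gives
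\begin{equation}\label{cos}
\boxed{\ n^\alpha_\Psi=2\cos\big(2\pi\sqrt{1-h_\alpha}\big)\,n^\alpha_0 .\ }
\end{equation}

This agrees with (\ref{two}) at $h_\alpha=0$ and $h_\alpha=1$, so neither the energy nor the ordinary Ellwood invariants reveal a problem. At $h_\alpha=3/4$ it has the opposite sign. For a graviton $\partial X^0\bar\partial X^0e^{ikX}$ with momentum transverse to the brane, it replaces the factor $2$ by $2\cosh\pi k$.

Both lifts depend on the auxiliary theory only through Virasoro generators, and both reduce to $\Psi$ at auxiliary level zero. They have different Ellwood invariants and so are not gauge equivalent. Consequently (\ref{kms}) is not a function of $\Psi$ alone unless the lift is specified.

\section{Conclusions}

For regular wedge-based solutions we have replaced the two assumptions of \cite{KMS} by a proof. The state $\ket{B_0}-\sT(\Psi)$ always obeys the gluing conditions and determines the action. It depends only on the isomorphism class of the solution in BRST cohomology, and it equals the boundary state of any BCFT in that class. The reason is the failure (\ref{seam}) of $\sS$ to be cyclic, which is compensated precisely by a term linear in the solution.

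The scope of the result is set by its hypotheses. Conditions (R1) and (R2) are assumptions on the string fields, and the proof uses the width of a strip in an essential way. It does not cover solutions known only in level truncation, and we have not treated the flag states of \cite{EM2}. We also have not shown that every regular solution describes some BCFT, or that $\ket{B_\Psi}$ obeys the Cardy condition when this is not known.

The example of section~\ref{s-lift} relies on a special value of a boundary weight, and gives no reason to doubt the numerical lump profiles of \cite{KMS}. It does show that the absence of primaries in a spectator direction is not sufficient to justify the spectator lift. A criterion that can be checked in level truncation would be valuable.

\appendix

\section{Local $b$-ghost insertions}\label{a-b}

Here we allow the local insertions to contain $b$ and its derivatives. This gives the full algebra of wedge states with boundary insertions, which includes all Fock states. The commutator of $B$ with a local insertion is again local, so $w$ and $\eta$ are defined as before and obey (\ref{Qw}). We show that (\ref{equiv}) still implies (\ref{ell}) for regular fields.

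Fix an on-shell $\V=c\bar cV$. Section~\ref{s-proof} uses only (\ref{chain}), (\ref{seam}), the cyclicity of $\sT$ and the value of $\sS(\Omega)$. It is therefore enough to find numerical functionals $\sT$ at ghost number one and $\sS$ at ghost number zero which have these properties with $d=0$. We take
\begin{equation}
\sT(X)=-2\pi i\,\Tr_\V[X],
\end{equation}
which is cyclic and BRST invariant. For $\sS$ we take a constant multiple of the correlator on the semi-infinite cylinder with the state $\varphi=(c_0-\bar c_0)\ket\V$ at the far end. This state is a BRST-closed primary of weight $(0,0)$.

The contours of $B$ end on $\varphi$, so their endpoints must be specified. On the cylinder
\begin{equation}
b(z)=\Big(\frac{2\pi i}L\Big)^2\sum_nb_n\,e^{-2\pi inz/L}.
\end{equation}
The modes with $n>0$ annihilate $\varphi$, and those with $n<0$ are exponentially suppressed at large height. The zero modes enter a vertical segment as $b_0+\bar b_0$, which annihilates $\varphi$. The correlator therefore converges.

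The zero modes enter a horizontal segment as $b_0-\bar b_0$, which maps $\varphi$ to $2\ket\V$. Moving the endpoint of one contour from $y$ to $y+x$ thus adds a term in which that $B$ is deleted and $\varphi$ is replaced by $\V$. Its coefficient is $x/L^2$ times a universal nonzero constant. We normalize $\sS$ so that the added term is $-xL^{-2}$ times $\sT$ of the monomial with that $B$ deleted, with the sign assigned by $\eta$.

We let all contours end above the left edge of the strip. With a common endpoint, the relations $B^2=[B,\Omega^t]=0$ are respected, so $\sS$ is defined on the algebra. The BRST Ward identity gives $\sS(QX)=0$ on monomials. Here $QB=K$ acts as a derivative with respect to the width, with no correction from the end of the cylinder, because $\varphi$ is a weight $(0,0)$ primary.

Finally, compare $XY$ with $(-1)^{XY}YX$ for monomials of widths $a$ and $b$. In the second product, the endpoint of a $B$ in $X$ is displaced by $+b$, and that of a $B$ in $Y$ by $-a$. At most one displacement contributes, since $(b_0-\bar b_0)^2=0$. This gives (\ref{seam}). Both identities extend to superpositions of negative level by the cutoff argument of section~\ref{s-trace}. Taking $X=B$ and $Y=c\Omega$ in (\ref{seam}) gives
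\begin{equation}
\sS(\Omega)=\sT(c\Omega)=\langle V\ket{B_0}.
\end{equation}
The proof of section~\ref{s-proof} now applies unchanged and yields $\langle V\ket{B_0}-\sT(\Psi)=\langle V\ket{B_*}$, which is (\ref{ell}).

\begin{thebibliography}{99}
\bibitem{Witten} E.~Witten, ``Noncommutative geometry and string field theory,'' Nucl.\ Phys.\ B {\bf 268} (1986) 253.
\bibitem{Ellwood} I.~Ellwood, ``The closed string tadpole in open string field theory,'' arXiv:0804.1131.
\bibitem{KMS} M.~Kudrna, C.~Maccaferri and M.~Schnabl, ``Boundary state from Ellwood invariants,'' arXiv:1207.4785.
\bibitem{KOZ} M.~Kiermaier, Y.~Okawa and B.~Zwiebach, ``The boundary state from open string fields,'' arXiv:0810.1737.
\bibitem{EM1} T.~Erler and C.~Maccaferri, ``String field theory solution for any open string background,'' arXiv:1406.3021.
\bibitem{EM2} T.~Erler and C.~Maccaferri, ``String field theory solution for any open string background. II,'' arXiv:1909.11675.
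\bibitem{SSV} J.~Scheinpflug, M.~Schnabl and J.~Vo\v{s}mera, ``Observables of boundary RG flows from string field theory,'' arXiv:2510.07155.
\bibitem{BEF} V.~Bernardes, T.~Erler and A.~H.~F{\i}rat, ``D-brane tension as central charge,'' arXiv:2606.30631.
\bibitem{BI} T.~Baba and N.~Ishibashi, ``Energy from the gauge invariant observables,'' arXiv:1208.6206.
\bibitem{MS} G.~W.~Moore and G.~Segal, ``D-branes and K-theory in 2D topological field theory,'' hep-th/0609042.
\bibitem{Costello} K.~Costello, ``Topological conformal field theories and Calabi-Yau categories,'' math/0412149.
\bibitem{ES} T.~Erler and M.~Schnabl, ``A simple analytic solution for tachyon condensation,'' arXiv:0906.0979.
\bibitem{Okawa} Y.~Okawa, ``Comments on Schnabl's analytic solution for tachyon condensation in Witten's open string field theory,'' hep-th/0603159.
\bibitem{ErlerSplit} T.~Erler, ``Split string formalism and the closed string vacuum,'' hep-th/0611200.
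\bibitem{ErlerId} T.~Erler, ``The identity string field and the sliver frame level expansion,'' arXiv:1208.6287.
\bibitem{EM0} T.~Erler and C.~Maccaferri, ``Connecting solutions in open string field theory with singular gauge transformations,'' arXiv:1201.5119.
\bibitem{marg1} M.~Schnabl, ``Comments on marginal deformations in open string field theory,'' hep-th/0701248.
\bibitem{marg2} M.~Kiermaier, Y.~Okawa, L.~Rastelli and B.~Zwiebach, ``Analytic solutions for marginal deformations in open string field theory,'' hep-th/0701249.
\bibitem{Kishimoto} I.~Kishimoto, ``Comments on gauge invariant overlaps for marginal solutions in open string field theory,'' arXiv:0808.0355.
\end{thebibliography}

\end{document}
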